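\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[lmargin=2.5cm,rmargin=2.5cm,tmargin=3.5cm,bmargin=2.5cm]{geometry}

\newcommand{\Ab}{\mathbf A}
\newcommand{\ab}{\mathbf a}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[The density of bulk superconductivity]
{An elementary proof of the density formula for bulk superconductivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Helffer and Kachmar expressed the limiting density of Ginzburg-Landau
minimizers, for applied fields comparable to the second critical field and
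below it, through the bulk energy and its derivative. We give a short proof of
their theorem, starting from the definition of the bulk energy. It uses neither
the Ginzburg-Landau equations, nor elliptic estimates, nor any earlier
asymptotics of the energy. The Sandier-Serfaty formulas for the energy and for
the $L^4$-norm of the order parameter are recovered along the way.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection*{The Ginzburg-Landau model}

We consider the functional
\begin{equation}\label{eq:GL}
\mathcal E_{\rm GL}(\psi,\Ab)=\int_\Omega\Big(|(\nabla-i\kappa H\Ab)\psi|^2
-\kappa^2|\psi|^2+\frac{\kappa^2}2|\psi|^4\Big)dx
+\kappa^2H^2\int_\Omega|\curl\Ab-1|^2\,dx\,,
\end{equation}
in which:
\begin{itemize}
\item $\Omega\subset\R^2$ is a smooth, bounded, simply connected domain;
\item $\psi\in H^1(\Omega;\C)$ is the order parameter and
$\Ab\in H^1(\Omega;\R^2)$ is the magnetic potential;
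\item $\kappa>0$ is the Ginzburg-Landau parameter and $H>0$ is the strength of
the applied field.
\end{itemize}
A \emph{minimizer} is a pair $(\psi,\Ab)$ at which \eqref{eq:GL} attains its
infimum $\mathrm E_{\rm gs}(\kappa,H)$. We work in the bulk regime
\[
H=b\kappa\,,\qquad b\in(0,1)\ \text{fixed}\,,\qquad\kappa\to+\infty\,.
\]

\subsection*{Gauge invariant quantities}

Our concern is with three gauge independent quantities: the density $|\psi|^2$,
the kinetic energy density $|(\nabla-i\kappa H\Ab)\psi|^2$, and the supercurrent
\[
j(\psi,\Ab)={\rm Re}\big(-i\overline\psi\,(\nabla-i\kappa H\Ab)\psi\big)\,.
\]

\subsection*{Earlier results on the density}

Sandier and Serfaty \cite{SS} introduced the bulk energy $g$, defined in
Section~\ref{sec:bulk} below, and showed that
\begin{equation}\label{eq:SS}
\mathrm E_{\rm gs}(\kappa,H)=g(b)|\Omega|\kappa^2+o(\kappa^2)\,,\qquad
|\psi|^4\rightharpoonup-2g(b)\quad\text{in }\mathcal D'(\Omega)
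\end{equation}
for minimizers. Versions with explicit remainders were obtained by Fournais and
Kachmar \cite{FK} in three dimensions and by Attar \cite{Att} for variable
fields.

The limit of $|\psi|^2$ itself was found by Helffer and Kachmar \cite{HK}. Their
proof starts from a two-sided estimate of the energy in shrinking squares,
adapted from \cite{Att}. It also relies on the elliptic bounds
\[
\|(\nabla-i\kappa H\Ab)\psi\|_{C(\overline\Omega)}\leq C\kappa\,,\qquad
\|\curl\Ab-1\|_{C^1(\overline\Omega)}\leq C\kappa^{-1}
\]
from \cite{FH}, on a comparison of Dirichlet and Neumann cell energies, and on
the Ginzburg-Landau equation for $\psi$. We know of no other proof. The recent
study of bulk vortices by Correggi and Kachmar \cite{CK} refers to \cite{HK} for
the result.

\subsection*{Main results}

Since $g$ is concave, it has one-sided derivatives $g'(b_+)\leq g'(b_-)$. Let
$\mathcal R$ be the set of $b\in(0,1)$ at which they agree. We give a new proof
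of the following statement, which is \cite[Thm.~1.1]{HK} (with a misprint in the
integrand of (1) corrected).

\begin{thm}\label{thm:main}
Fix $b\in(0,1)$. There are $\kappa_0>0$ and $\lambda:\R_+\to\R_+$, with
$\lambda(\kappa)\to0$ as $\kappa\to+\infty$, such that every minimizer
$(\psi,\Ab)$ with $H=b\kappa$ and $\kappa\geq\kappa_0$ has these properties.
\begin{enumerate}
\item The kinetic energy obeys
\[
bg'(b_+)-\lambda(\kappa)\leq\frac1{\kappa^2|\Omega|}\int_\Omega
|(\nabla-i\kappa H\Ab)\psi|^2\,dx\leq bg'(b_-)+\lambda(\kappa)\,.
\]
\item The density obeys
\[
bg'(b_+)-2g(b)-\lambda(\kappa)\leq\frac1{|\Omega|}\int_\Omega|\psi|^2\,dx
\leq bg'(b_-)-2g(b)+\lambda(\kappa)\,.
\]
\item For $b\in\mathcal R$, $|\psi|^2\rightharpoonup bg'(b)-2g(b)$ in
$\mathcal D'(\Omega)$ as $\kappa\to+\infty$.
\item The supercurrent obeys
\begin{align*}
\frac1{\kappa^2|\Omega|}\int_\Omega|j(\psi,\Ab)|^2\,dx
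&\leq bg'(b_-)+\lambda(\kappa)\,,\\
\frac1{\kappa|\Omega|}\int_\Omega|j(\psi,\Ab)|\,dx
&\leq\sqrt{bg'(b_-)\big(bg'(b_-)-2g(b)\big)}+\lambda(\kappa)\,.
\end{align*}
\end{enumerate}
\end{thm}

The proof occupies Sections~\ref{sec:prel}--\ref{sec:proof} and assumes only
basic facts about Sobolev spaces. Section~\ref{sec:small}, which is not needed
for Theorem~\ref{thm:main}, shows that the method also gives the estimates of
\cite{HK} in shrinking squares.

\begin{rem}{\bf[On the simplification]}
The proof rests on one lower bound for the energy in a square
(Lemma~\ref{lem:square}), which has two useful features.
\begin{itemize}
\item Replacing the induced field by the uniform one, in squares of side $\ell$,
costs $O(\ell)$ times the magnetic energy. We keep $\ell$ fixed while
$\kappa\to+\infty$, so the trivial bound $O(\kappa^2)$ on the magnetic energy is
enough. This removes the elliptic estimates.
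\item The bound holds for configurations that solve no equation, and for every
value of the coefficient of the kinetic term. We may therefore vary both this
coefficient and the amplitude of $\psi$. The two variations determine the
averages of the kinetic energy, of $|\psi|^2$ and of $|\psi|^4$ together.
\end{itemize}
We do not recover the explicit remainders of \cite{Att}, which are not part of
Theorem~\ref{thm:main}.
\end{rem}

\begin{rem}{\bf[On borrowed ideas]}
Varying the kinetic coefficient is the key idea of \cite{HK}. It is a form of
the convexity argument known in statistical mechanics as Griffiths' lemma
\cite{Gr}. Tiling by magnetic translates, cutting off to reach the Dirichlet
problem, and combining a global upper bound with local lower bounds are standard
in this subject; see \cite{SS,FK,Att}. Lemmas~\ref{lem:g} and~\ref{lem:apriori}
are known \cite{FK,FH} and are proved for completeness. The gauge in
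Lemma~\ref{lem:gauge} is the classical axial gauge. A related comparison of
non-smooth fields with uniform ones in small cells is due to Kachmar and Wehbe
\cite{KW}.
\end{rem}

\section{Preliminaries}\label{sec:prel}

We set $B=\kappa H=b\kappa^2$ and
\[
\nabla_\Ab=\nabla-iB\Ab\,,\qquad \Ab_0(x)=\tfrac12(-x_2,x_1)\,,\qquad
W(z)=-|z|^2+\tfrac12|z|^4\,.
\]
Observe that $W\geq-\frac12$ everywhere and that $W(z)\leq0$ when $|z|^2\leq2$.
For $c>0$, let
\[
G_c(\psi,\Ab;U)=\int_U\Big(\frac cB|\nabla_\Ab\psi|^2+W(\psi)\Big)dx\,,\qquad
M(\Ab;U)=B\int_U|\curl\Ab-1|^2\,dx\,,
\]
so that
\begin{equation}\label{eq:split}
\kappa^{-2}\mathcal E_{\rm GL}(\psi,\Ab)=G_b(\psi,\Ab;\Omega)+b\,M(\Ab;\Omega)\,.
\end{equation}
Squares are open, with sides parallel to the axes. If $U$ is a bounded open set,
$U_\ell$ denotes the union of those squares of the grid $\ell\mathbb Z^2$ that
lie in $U$. Then $|U_\ell|\to|U|$ as $\ell\to0$.

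\subsection{The bulk energy}\label{sec:bulk}

With $Q_r=(-r/2,r/2)^2$, define for $c>0$
\[
e_D(c,r)=\inf_{v\in H^1_0(Q_r)}\int_{Q_r}\Big(c\,|(\nabla-i\Ab_0)v|^2+W(v)\Big)dx\,,
\qquad g(c)=\inf_{r>0}\frac{e_D(c,r)}{r^2}\,.
\]
The function $g$ takes values in $[-\frac12,0]$ and is an infimum of
non-decreasing affine functions of $c$. Hence it is non-decreasing, concave and
continuous on $(0,+\infty)$.

Let $Q$ be a square with center $x_0$ and side $\ell$. The substitution
$u(x)=e^{iB\Ab_0(x_0)\cdot x}\,v\big(\sqrt B(x-x_0)\big)$ gives
\begin{equation}\label{eq:cell}
\inf_{u\in H^1_0(Q)}G_c(u,\Ab_0;Q)=\frac{e_D(c,r)}{r^2}\,|Q|\geq g(c)|Q|\,,
\qquad r=\ell\sqrt B\,.
\end{equation}
The next lemma shows in particular that $g$ is the function of \cite{HK}, where
it is defined as a limit.

\begin{lem}\label{lem:g}
For $c>0$ and every bounded open set $U$,
\begin{equation}\label{eq:tiling}
\limsup_{B\to+\infty}\ \inf_{u\in H^1_0(U)}G_c(u,\Ab_0;U)\leq g(c)|U|\,.
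\end{equation}
Moreover, $e_D(c,r)/r^2\to g(c)$ as $r\to+\infty$.
\end{lem}

\begin{proof}
Fix $r>0$ and let $\ell=r/\sqrt B$. Choose a function in $H^1_0(Q)$ on each
square $Q$ of $U_\ell$, and extend by zero. By \eqref{eq:cell}, the infimum in
\eqref{eq:tiling} is at most $|U_\ell|\,e_D(c,r)/r^2$. Letting $B\to+\infty$ and
then minimizing over $r$ proves \eqref{eq:tiling}. For $U=Q_1$ that infimum
equals $e_D(c,\sqrt B)/B\geq g(c)$, which gives the last assertion.
\end{proof}

\subsection{A priori bounds and a choice of gauge}

\begin{lem}\label{lem:apriori}
Every minimizer satisfies $|\psi|\leq1$ and
\[
\frac bB\int_\Omega|\nabla_\Ab\psi|^2\,dx+b\,M(\Ab;\Omega)\leq\frac{|\Omega|}2\,.
\]
\end{lem}

\begin{proof}
Let $\tilde\psi=\psi/\max(1,|\psi|)$. Almost everywhere on $\{|\psi|>1\}$,
\begin{equation}\label{eq:trunc}
|\nabla_\Ab\tilde\psi|^2
=|\psi|^{-2}\Big(|\nabla_\Ab\psi|^2-\big|\nabla|\psi|\big|^2\Big)
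\leq|\nabla_\Ab\psi|^2\,,\qquad W(\tilde\psi)=-\tfrac12<W(\psi)\,,
\end{equation}
and $\tilde\psi=\psi$ elsewhere. By minimality this set has measure zero. The
second bound follows from \eqref{eq:split}, since $W\geq-\frac12$ and
$\mathcal E_{\rm GL}(\psi,\Ab)\leq\mathcal E_{\rm GL}(0,\Ab_0)=0$.
\end{proof}

\begin{lem}\label{lem:gauge}
Let $Q$ be a square of side $\ell$ and $\Ab\in H^1(Q;\R^2)$. There is
$\varphi\in H^1(Q;\R)$ such that $\ab=\Ab-\Ab_0-\nabla\varphi$ satisfies
\[
B\int_Q|\ab|^2\,dx\leq\ell^2M(\Ab;Q)\,.
\]
\end{lem}

\begin{proof}
Write $Q=(p,p+\ell)\times(q,q+\ell)$ and $\Ab-\Ab_0=(f_1,f_2)$, and put
\[
\varphi(x)=\int_p^{x_1}f_1(s,x_2)\,ds+\int_q^{x_2}f_2(p,s)\,ds\,.
\]
Differentiating, we find
\[
\ab(x)=\Big(0\,,\ \int_p^{x_1}(\curl\Ab-1)(s,x_2)\,ds\Big)\,.
\]
This is immediate for smooth $\Ab$ and extends to $H^1$ by density,
$f_2(p,\cdot)$ being a trace. The Cauchy-Schwarz inequality in $s$ gives the
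claim.
\end{proof}

\section{On the local energy}\label{sec:local}

We begin with the lower bound in one square. No minimality is assumed in it.

\begin{lem}\label{lem:square}
Let $Q$ be a square of side $\ell$, $c>0$ and $0<\delta<1$. If
$\psi\in H^1(Q;\C)$, $|\psi|^2\leq2$ and $\Ab\in H^1(Q;\R^2)$, then
\[
G_c(\psi,\Ab;Q)\geq\big(g(c-\delta c)-2\delta\big)|Q|
-\frac{2c\ell^2}{\delta}M(\Ab;Q)-\frac{8c}{\delta^2B}\,.
\]
\end{lem}

\begin{proof}
The cut-off $\chi(x)=\min\big(1,\dist(x,\partial Q)/(\delta\ell)\big)$ equals
$1$ outside a subset of $Q$ of area at most $4\delta|Q|$, and
$\int_Q|\nabla\chi|^2\,dx\leq4/\delta$. Take $\varphi$ and $\ab$ from
Lemma~\ref{lem:gauge} and let $u=\chi e^{-iB\varphi}\psi$. Since $\psi$ is
bounded, $u\in H^1_0(Q)$, and
\[
e^{iB\varphi}\,\nabla_{\Ab_0}u=\chi\nabla_\Ab\psi+(\nabla\chi+iB\chi\ab)\psi\,.
\]
The inequality $|X+Y|^2\leq(1-\delta)^{-1}|X|^2+\delta^{-1}|Y|^2$ yields
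\[
(1-\delta)|\nabla_{\Ab_0}u|^2\leq|\nabla_\Ab\psi|^2
+\frac2\delta\big(|\nabla\chi|^2+B^2|\ab|^2\big)\,.
\]
Furthermore, $W(u)=W(\psi)$ where $\chi=1$, and $W(u)\leq0\leq W(\psi)+\frac12$
elsewhere. Integrating and using \eqref{eq:cell}, we obtain
\[
g(c-\delta c)|Q|\leq G_{c-\delta c}(u,\Ab_0;Q)
\leq G_c(\psi,\Ab;Q)+2\delta|Q|+\frac{8c}{\delta^2B}
+\frac{2c\ell^2}{\delta}M(\Ab;Q)\,.\qedhere
\]
\end{proof}

From now on, limits are taken along an arbitrary sequence of minimizers
$(\psi,\Ab)$ with $H=b\kappa$ and $\kappa\to+\infty$.

\begin{prop}\label{prop:local}
Let $U$ be either $\Omega$ or a fixed square contained in $\Omega$. Then
\begin{align}
\liminf\frac{G_c(\sqrt t\,\psi,\Ab;U)}{|U|}&\geq g(c)
\qquad\text{for all }c>0\text{ and }0<t<2\,,\label{eq:lower}\\
\limsup\frac{G_b(\psi,\Ab;U)}{|U|}&\leq g(b)\,.\label{eq:upper}
\end{align}
In addition, $M(\Ab;\Omega)\to0$.
\end{prop}

\begin{proof}
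We prove \eqref{eq:lower} for every non-empty open set $U\subset\Omega$. Fix
$\ell\in(0,1)$. Apply Lemma~\ref{lem:square} to $\sqrt t\,\psi$, with
$\delta=\ell$, in each square of $U_\ell$; there are at most $|U|/\ell^2$ of
them. On the rest of $U$, use $W\geq-\frac12$. This gives
\[
G_c(\sqrt t\,\psi,\Ab;U)\geq\big(g(c-\ell c)-2\ell\big)|U_\ell|
-\tfrac12|U\setminus U_\ell|-2c\ell\,M(\Ab;\Omega)-\frac{8c|U|}{\ell^4B}\,.
\]
By Lemma~\ref{lem:apriori}, $M(\Ab;\Omega)\leq|\Omega|/(2b)$. Letting first
$\kappa\to+\infty$ and then $\ell\to0$, we get \eqref{eq:lower}.

Next, compare the minimizer with the pairs $(u,\Ab_0)$, $u\in H^1_0(\Omega)$. By
\eqref{eq:split} and \eqref{eq:tiling},
\begin{equation}\label{eq:global}
\limsup\big(G_b(\psi,\Ab;\Omega)+b\,M(\Ab;\Omega)\big)\leq g(b)|\Omega|\,.
\end{equation}
This contains \eqref{eq:upper} for $U=\Omega$. Together with \eqref{eq:lower}
for $U=\Omega$ and $(c,t)=(b,1)$, it also shows that $M(\Ab;\Omega)\to0$. If $U$
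is a square, we subtract from \eqref{eq:global} the lower bound
$\liminf G_b(\psi,\Ab;\Omega\setminus\overline U)\geq
g(b)|\Omega\setminus\overline U|$, and \eqref{eq:upper} follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

For a non-empty open set $U\subset\Omega$, consider the three averages
\[
K_U=\frac1{B|U|}\int_U|\nabla_\Ab\psi|^2\,dx\,,\qquad
D_U=\frac1{|U|}\int_U|\psi|^2\,dx\,,\qquad
N_U=\frac1{|U|}\int_U|\psi|^4\,dx\,.
\]

\begin{lem}\label{lem:diff}
Suppose that $U$, which may depend on $\kappa$, satisfies \eqref{eq:lower} and
\eqref{eq:upper}. Then the sequence $(K_U,D_U,N_U)$ is bounded, and each of its
accumulation points $(K,D,N)$ satisfies
\begin{equation}\label{eq:KDN}
g'(b_+)\leq K\leq g'(b_-)\,,\qquad D=bK-2g(b)\,,\qquad N=-2g(b)\,.
\end{equation}
\end{lem}

\begin{proof}
Boundedness comes from $|\psi|\leq1$ and \eqref{eq:upper}. In the limit,
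\eqref{eq:lower} and \eqref{eq:upper} say that
\[
t\,(cK-D)+\frac{t^2}2N\geq g(c)\quad(c>0,\ 0<t<2)\,,\qquad
\text{with equality at }(c,t)=(b,1)\,.
\]
Taking $t=1$ and subtracting the equality, we get $(c-b)K\geq g(c)-g(b)$.
Letting $c\to b_+$ and $c\to b_-$ gives the bounds on $K$. Taking $c=b$, we see
that the left side has a minimum at $t=1$, so that $bK-D+N=0$. Combined with the
equality $bK-D+\frac12N=g(b)$, this gives $N=-2g(b)$ and $D=bK-2g(b)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:local}, Lemma~\ref{lem:diff} applies to $U=\Omega$. The
quantities estimated in (1) and (2) are $bK_\Omega$ and $D_\Omega$. For (4), the
bounds $|j|\leq|\psi|\,|\nabla_\Ab\psi|$ and $|\psi|\leq1$ and the
Cauchy-Schwarz inequality give
\[
\frac1{\kappa^2|\Omega|}\int_\Omega|j|^2\,dx\leq bK_\Omega\,,\qquad
\frac1{\kappa|\Omega|}\int_\Omega|j|\,dx\leq\sqrt{bK_\Omega D_\Omega}\,.
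\]
Thus, by \eqref{eq:KDN}, the inequalities in (1), (2) and (4) hold with an error
$o(1)$ along every sequence of minimizers with $\kappa\to+\infty$. Let
$\lambda(\kappa)$ be $\kappa^{-1}$ plus the supremum, over all minimizers for
$(\kappa,b\kappa)$, of the smallest non-negative error for which they hold. It
is finite by Lemma~\ref{lem:apriori}, and it tends to $0$ because the sequence
was arbitrary. This proves (1), (2) and (4), with $\kappa_0=1$.

Finally, let $b\in\mathcal R$. Proposition~\ref{prop:local} and
Lemma~\ref{lem:diff} show that $D_U\to bg'(b)-2g(b)$ for every fixed square
$U\subset\Omega$. The indicator functions of these squares span a dense subspace
of $L^1(\Omega)$, and $|\psi|\leq1$. Hence $|\psi|^2$ converges to
$bg'(b)-2g(b)$ weakly-$*$ in $L^\infty(\Omega)$, which implies (3).
\end{proof}

\begin{rem}{\bf[On the Sandier-Serfaty formulas]}
Proposition~\ref{prop:local} with $U=\Omega$ gives the first formula in
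\eqref{eq:SS}. The second follows from $N=-2g(b)$, by the argument used for (3).
\end{rem}

\section{Extension to shrinking squares}\label{sec:small}

On the way to Theorem~\ref{thm:main}, the authors of \cite{HK} estimate the
averages over squares of side $\ell$, with remainders that tend to zero when
$\kappa^{-1}\ll\ell\ll1$ (see \cite[Lemmas~4.2, 4.3 and Thm.~4.4]{HK}). One more
comparison argument gives this as well.

\begin{thm}\label{thm:small}
Let $Q\subset\Omega$ be squares depending on $\kappa$, whose side $\ell$
satisfies $\kappa\ell\to+\infty$. Then $(K_Q,D_Q,N_Q)$ is bounded and all its
accumulation points satisfy \eqref{eq:KDN}.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:diff}, it is enough to check \eqref{eq:lower} and
\eqref{eq:upper} for $U=Q$. We know that $r=\ell\sqrt B\to+\infty$ and that
$M(\Ab;Q)\leq M(\Ab;\Omega)\to0$. So \eqref{eq:lower} follows from
Lemma~\ref{lem:square} on dividing by $|Q|=\ell^2$, letting $\kappa\to+\infty$
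and then $\delta\to0$.

For \eqref{eq:upper}, fix $\delta\in(0,1)$ and let
$\theta(x)=\frac\pi2\max\big(0,1-\dist(x,Q)/(\delta\ell)\big)$. The layer
$\{0<\theta<\frac\pi2\}$ has area at most $8\delta\ell^2$, and
$\int|\nabla\theta|^2\,dx\leq2\pi^2/\delta$. By the Cauchy-Schwarz inequality,
as in the IMS localization formula,
\[
|\nabla_\Ab(\psi\cos\theta)|^2
=|\cos\theta\,\nabla_\Ab\psi-\sin\theta\,\psi\nabla\theta|^2
\leq|\nabla_\Ab\psi|^2+|\nabla\theta|^2\,.
\]
Take $\varphi$ from Lemma~\ref{lem:gauge}, and $v\in H^1_0(Q)$ with $|v|\leq1$.
We compare $(\psi,\Ab)$ with $(\psi\cos\theta+e^{iB\varphi}v,\Ab)$, where
$e^{iB\varphi}v$ is extended by zero. Since $\cos\theta=0$ in $Q$, and
$W(\psi\cos\theta)\leq W(\psi)+\frac12$ in the layer, minimality gives
\[
G_b(\psi,\Ab;Q)\leq G_b(e^{iB\varphi}v,\Ab;Q)+4\delta\ell^2
+\frac{2\pi^2b}{\delta B}\,.
\]
Now $e^{-iB\varphi}\nabla_\Ab(e^{iB\varphi}v)=\nabla_{\Ab_0}v-iB\ab v$. Hence,
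with $c=b/(1-\delta)$,
\[
G_b(e^{iB\varphi}v,\Ab;Q)\leq G_c(v,\Ab_0;Q)+\frac{b\ell^2}\delta M(\Ab;Q)\,.
\]
By \eqref{eq:trunc}, the constraint $|v|\leq1$ does not change the infimum in
\eqref{eq:cell}. Minimizing over $v$, we get
\[
\frac{G_b(\psi,\Ab;Q)}{|Q|}\leq\frac{e_D(c,r)}{r^2}+4\delta
+\frac{2\pi^2b}{\delta r^2}+\frac b\delta M(\Ab;Q)\,.
\]
By Lemma~\ref{lem:g}, the right side tends to $g\big(b/(1-\delta)\big)+4\delta$.
Letting $\delta\to0$ proves \eqref{eq:upper}.
\end{proof}

\end{document}
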